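# Localization of waves in one-dimensional lattices with correlated gain and loss: Exact exponents of the participation number

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine rigorously how the participation number $P$ scales in a chain of $N$ sites with a correlated, purely imaginary random potential. For short-range correlations, with strength $\sigma$ and correlation length $\zeta$ taken as powers of $N$, typical eigenstates have $P=\max\{1/(\sigma^2\zeta),(\zeta/\sigma)^{1/2}\}$ up to factors $N^{o(1)}$. For long-range correlations with spectral exponent $\alpha$ and fixed strength, $P$ is at most polylogarithmic when $\alpha\le1$. It equals $N^{(\alpha-1)/(\alpha+1)+o(1)}$ for every bulk eigenstate when $1<\alpha\le3$, and $N^{1/2+o(1)}$ for typical eigenstates when $\alpha>3$. Thus there is a transition at $\alpha=1$, although no eigenstate is extended for any $\alpha$. At weak disorder, correlations first enhance and then suppress localization, and the turning points are $\zeta=1/\sigma$ and $\alpha=1$.

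## 1. Introduction

Random gain and loss can localize light even when the real part of the refractive index is uniform [1,2], and the resulting states differ from those of the Anderson model [2,3]. How small these states can be made is a natural question for random lasers.

Spatial correlations offer one way to control their size. For a real potential with spectrum $k^{-\alpha}$, de Moura and Lyra reported delocalization above $\alpha=2$ [4]. Later work found that the localization length already diverges at $\alpha=1$ and scales as $N^{\alpha-1}$ beyond it [5].

Nguyen, Lieu and Kim studied correlated imaginary potentials numerically [6]. At weak disorder they found that the participation number first falls and then rises as the correlations become stronger. They saw no localization transition up to $\alpha=2.5$. More recently, Kokkinakis, Makris and Economou expanded the Lyapunov exponent at fixed energies off the unperturbed band and showed that correlations can reverse its response to disorder [7].

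Slowly varying imaginary potentials have been studied separately. A linear profile produces Gaussian eigenstates [8,9], and limiting eigenvalue distributions are known for classes of slowly varying tridiagonal matrices, with and without added noise [10,11]. To our knowledge, the scaling of the eigenstates in the two models of [6] has not been determined.

Here we obtain the exponents for both models. The results prove the non-monotonic dependence in the weak-disorder limit and locate its minimum. They exclude extended states for all $\alpha$. They also correct the picture in [6], since $P$ diverges as a power of $N$ whenever $\alpha>1$.

The proofs use fractional moments [12], the exclusion of double resonances [13], pseudospectral shattering in the spirit of [14], and hyperbolic barycenters [15], which appear in localization theory in [16]. Growth of non-stationary matrix products was established in [17,18]. We prove a version with explicit dependence on a vanishing noise strength.

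Section 2 defines the models and states a general criterion. Section 3 applies it to short- and long-range correlations, and Section 4 concludes. The appendices prove the criterion and a lemma on random Fourier series.

## 2. Method

### 2.1. Model

We study the eigenvalue problem
$$
(H\psi)_n=-\psi_{n-1}-\psi_{n+1}+iv_n\psi_n=E\psi_n,\qquad 1\le n\le N,\tag{1}
$$
with $\psi_0=\psi_{N+1}=0$ and real $v_n$. The two potentials are those of [6]. The short-range potential is
$$
v_n=a\sum_{j\in\mathbb Z}\eta_je^{-|n-j|/\zeta},\qquad \mathbb E v_n^2=\sigma^2,\tag{2}
$$
where the $\eta_j$ are independent and uniform on $[-1/2,1/2]$. The long-range potential, for even $N$, is
$$
v_n=\sum_{k=1}^{N/2}a_k\cos\Big(\frac{2\pi nk}{N}+\phi_k\Big),\qquad a_k=ak^{-\alpha/2},\qquad \mathbb E v_n^2=\frac{W^2}{12},\tag{3}
$$
with independent uniform phases $\phi_k$. In both cases the variance fixes $a>0$.

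We set
$$
\sigma=\sigma_0N^{-w},\qquad W=W_0N^{-w},\qquad \zeta=N^\nu,
$$
with fixed $\sigma_0,W_0>0$, $0\le w<1/2$, $0<\nu<1$ and $\alpha\ge0$. The choice $w=0$ is fixed disorder strength.

Throughout, $N$ is large, and $c,C$ are positive constants independent of $N$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-A})$ for every $A$. We write $X\prec Y$ if $X\le N^\varepsilon Y$ w.o.p. for every $\varepsilon>0$, and $\nabla v_n=v_{n+1}-v_n$.

### 2.2. Participation number

For an eigenvector $\psi$, let
$$
P=\frac{(\sum_n|\psi_n|^2)^2}{\sum_n|\psi_n|^4}.
$$
Eigenvalues are counted with algebraic multiplicity. We call an eigenstate a *bulk* state if $|\mathrm{Re}\,E|\le2-\delta$, for a fixed small $\delta>0$.

All but $C\sqrt\delta\,N$ states are bulk states. Indeed, in a Schur basis the numbers $\mathrm{Re}\,E$ are the diagonal entries of the hopping matrix $H_0$. Jensen's inequality for $f(x)=(|x|-2+2\delta)_+$ then gives $\sum_E f(\mathrm{Re}\,E)\le\operatorname{tr}f(H_0)\le C\delta^{3/2}N$.

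**Definition.** A model *has exponents* $(D,D_+)$ if the following hold for all $\varepsilon,\delta,A>0$.

- **(a)** With probability at least $1-N^{-A}$, every bulk state has $P\ge N^{D-\varepsilon}$.
- **(b)** With probability at least $1-N^{-A}$, every normalized bulk state satisfies $|\psi_n|\le N^{-A}$ outside an interval of $N^{D_++\varepsilon}$ sites, and has $P\le N^{D_++\varepsilon}$.
- **(c)** The fraction of bulk states with $P>N^{D+\varepsilon}$ tends to zero in probability.

Thus $D$ is the typical exponent. If $D_+=D$, it is the exponent of every bulk state, and hence of the energy-window averages used in [6].

### 2.3. A criterion for the exponents

Fix $0\le D\le D_+<1$, and put $\ell=N^D$ and $\kappa=(1-D_+)/2$. A *window* is an interval of at most $N^{1-\kappa}$ sites. We use two forms of local randomness.

**Site noise.** For every $A$ there is $C$ with the following property. For every $B$ and every union $\Lambda$ of two windows, $v$ can be coupled to $\tilde v=v'+\xi$ so that $\max_\Lambda|v-\tilde v|\le N^{-B}$ with probability at least $1-N^{-A}$. The $\xi_n$ are independent of each other and of $v'$, and have densities at most $N^C$.

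**Block noise of length $s$ and strength $\tau$.** For every $B$ and every window cut into blocks of $s$ sites, $v$ can be coupled to a potential $\tilde v$ that is w.o.p. within $N^{-B}$ of it on the window. The blocks of $\tilde v$ are independent given a $\sigma$-field $\mathcal F$. Moreover, w.o.p. over $\mathcal F$, the difference $\Delta$ of two conditionally independent copies of any block, extended by zero, satisfies
$$
\Big|\sum_n\Delta_n\Big|\ge c\tau,\qquad \sum_n|\Delta_n|\le C\tau,\qquad \sum_n|\nabla\Delta_n|\le C\tau/s\tag{4}
$$
with conditional probability at least $c$. The strength $\tau$ may depend on $B$.

**Proposition.** *Suppose that $|v_n|\le C\sqrt N$ and that $v$ has site noise. The model has exponents $(D,D_+)$ in each of the following cases.*

**(I) Rough profile.** *Here $D_+=D>0$. Uniformly in real $\lambda$ and in intervals $J$ with $|J|\le\ell$,*
$$
\Big|\sum_{n\in J}v_ne^{i\lambda n}\Big|\prec(|J|/\ell)^{1/2}.\tag{5}
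$$
*For every small $\varepsilon>0$ there is block noise with $s\to\infty$, $s\le\ell N^{-\varepsilon}$, $\tau\to0$ and $\tau^2/s\ge N^{-5\varepsilon}/\ell$.*

**(II) Slow profile.** *Here $D>0$ and*
$$
|v_n-v_{n'}|\prec1/\ell\qquad(|n-n'|\le\ell).\tag{6}
$$
*For every small $\varepsilon>0$ there is block noise with $s=\lfloor N^{D_++\varepsilon}\rfloor$ and $\tau/s\ge N^c/\ell$, where $c=c(\varepsilon)>0$. If $D_+>D$, we also require, for some $c_0>0$ and every $\varepsilon>0$,*
$$
|\nabla v_n-\nabla v_{n'}|\prec N^{-c_0}\ell^{-2}\quad(|n-n'|\le N^{D_++c_0}),\qquad
\max_n\mathbb P\big(|\nabla v_n|\le N^{-\varepsilon}\ell^{-2}\big)\to0.\tag{7}
$$

**(III) Strong site noise.** *Here $D=D_+=0$. The site-noise coupling holds w.o.p., with centered Gaussian $\xi_n$ of standard deviation $\tau=(\log N)^{-C_B}$.*

*In cases (II) and (III), statement (b) holds for all eigenstates, including those at the band edges. In case (III) it holds with $(\log N)^C$ in place of $N^\varepsilon$, where $C$ depends on $A$.*

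The proof is in Appendix A. Physically, $\ell$ is the distance over which the accumulated fluctuation of the gain becomes of order one.

We will verify (5) and (6) by Hoeffding's inequality: a sum $X$ of independent centered terms bounded by $c_j$ satisfies $|X|\prec(\sum c_j^2)^{1/2}$. A polynomially fine net gives uniformity in $\lambda$.

## 3. Analytical results

### 3.1. Short-range correlations

**Theorem 1.** *The model (2) has exponents*
$$
D=D_+=2w-\nu\quad(\nu\le w),\qquad\qquad
D=\frac{w+\nu}{2},\quad D_+=\frac{w+2\nu}{3}\quad(\nu>w).
$$
*For $\nu>w$, statement (b) holds for all eigenstates.*

For typical states this reads
$$
P=N^{o(1)}\max\Big\{\frac1{\sigma^2\zeta},\ \sqrt{\frac\zeta\sigma}\Big\}.
$$
On the scale of powers of $N$, correlations enhance localization when $\sigma\zeta<1$ and suppress it when $\sigma\zeta>1$. The minimum is $P\approx1/\sigma$. This is the asymptotic form of the reversal observed in [6].

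*Proof.* We have $a\asymp\sigma\zeta^{-1/2}$, so $|v_n|\le C\sqrt N$. For an integer $1\le r\le\zeta$,
$$
2\cosh(r/\zeta)e^{-|n|/\zeta}-e^{-|n-r|/\zeta}-e^{-|n+r|/\zeta}
=2\sinh\frac{(r-|n|)_+}{\zeta}=:h(n).
$$
Hence moving $(\eta_{j-r},\eta_j,\eta_{j+r})$ by $t\mathbf e$, where $\mathbf e=(-1,2\cosh(r/\zeta),-1)$, adds $at\,h(\cdot-j)$ to $v$.

*Site noise.* For $r=1$ this changes only $v_j$. Adding independent uniform variables in $[-\rho,\rho]$ on $\Lambda$ therefore amounts to shifting $\eta$ by a vector of $\ell^1$ norm at most $CN\rho\zeta/a\le CN^3\rho$. The law changes by at most this amount in total variation. Take $\rho=N^{-A-4}$.

*Block noise.* Let $N^c\le s\le\zeta$ and $r=\lfloor s/3\rfloor$. Divide the first $3r$ sites of each block into triples $(j-r,j,j+r)$. For each triple, condition on the line of direction $\mathbf e$ through its value. Condition also on all unused $\eta_j$.

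The remaining coordinates are independent and uniform on segments, and each affects only its own block. The segment lengths are independent, bounded, and at least $c$ with probability at least $c$. Thus
$$
\Delta=a\sum_jd_jh(\cdot-j),
$$
where the $d_j$ are independent, symmetric and bounded, and w.o.p. their variances have sum of order $s$.

Now $\sum h\asymp s^2/\zeta$, $|h|\le Cs/\zeta$ and $|\nabla h|\le C/\zeta$. Put
$$
\tau=as^{5/2}/\zeta\asymp\sigma\zeta^{-3/2}s^{5/2}.
$$
The Paley–Zygmund inequality gives the first bound in (4) with probability at least $c$. The other two sums have expectations $O(\tau)$ and $O(\tau/s)$, so Markov's inequality completes (4).

*The case $\nu\le w$.* Here $\ell\asymp1/(\sigma^2\zeta)$ and $\ell\ge\zeta$. By Young's convolution inequality, the coefficients of the $\eta_j$ in (5) have $\ell^2$ norm at most $Ca\zeta|J|^{1/2}\asymp(|J|/\ell)^{1/2}$. Taking $s=\lfloor\zeta N^{-\varepsilon}\rfloor$ gives $\tau^2\le CN^{-5\varepsilon}$ and $\tau^2/s\asymp N^{-4\varepsilon}/\ell$. This is case (I).

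*The case $\nu>w$.* Here $\ell^2\asymp\zeta/\sigma$ and $D<D_+<\nu$. The coefficients of $\nabla v_n$ are $O(a/\zeta)$, and their squares have sum of order $a^2/\zeta\asymp\ell^{-4}$. This gives (6), and the central limit theorem gives the second part of (7).

For $r\le\zeta$, the squared coefficients of $\nabla v_{n+r}-\nabla v_n$ have sum $O(\ell^{-4}r/\zeta)$. This gives the first part of (7). Finally, $s=\lfloor N^{D_++\varepsilon}\rfloor$ gives $\tau/s\asymp N^{3\varepsilon/2}/\ell$. This is case (II). ∎

### 3.2. Long-range correlations

**Theorem 2.** *The model (3) has the following exponents.*

| Range | $D$ | $D_+$ |
|---|---|---|
| $0\le\alpha\le1$ | $\dfrac{2w}{1+\alpha}$ | $D$ |
| $1<\alpha\le3$ | $\dfrac{\alpha-1+2w}{\alpha+1}$ | $D$ |
| $\alpha>3$ | $\dfrac{1+w}{2}$ | $1-\dfrac{1-w}{\alpha-1}$ |

*If $w=0$ or $\alpha>1$, statement (b) holds for all eigenstates. If $w=0$ and $\alpha\le1$, it holds with $(\log N)^C$ in place of $N^\varepsilon$.*

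At fixed disorder strength, $D$ leaves zero at $\alpha=1$ and saturates at $1/2$ at $\alpha=3$. Since $D_+<1$, no state is extended. For $w>0$, the exponent $D$ decreases strictly on $[0,1]$ and increases strictly on $[1,3]$.

The model has fixed Fourier amplitudes and only $N/2$ random variables, so its local randomness needs proof. Appendix B establishes the following lemma, with $\omega_n=e^{2\pi in/N}$.

**Lemma 1.** *For every $B$ there is $C_B$ such that, for every union $\Lambda$ of two windows, one can arrange that w.o.p.*
$$
\max_{n\in\Lambda}\Big|v_n-v'_n-\vartheta\,\mathrm{Re}\sum_k a_k\gamma_k\omega_n^k\Big|\le N^{-B},\qquad \vartheta=(\log N)^{-C_B}.
$$
*Here $\gamma$ is a standard Gaussian vector in $\mathbb C^{N/2}=\mathbb R^N$, independent of $v'$.*

*Proof of Theorem 2.* Since $a^2=W^2/(6\sum_k k^{-\alpha})$, we have $|v_n|\le W\sqrt N$ and
$$
a\asymp W\quad(\alpha>1),\qquad cW^2/\log N\le a^2N^{1-\alpha}\le CW^2\quad(\alpha\le1).
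$$

*Noise.* Place a translate $\chi_j$ of $s^{-1}\chi(n/s)$ in each block of $\Lambda$. Here $\chi\ge0$ is a smooth bump in $(0,1)$ with integral one. For $s=1$, use the indicator of the site.

Choose a shift $n_0$ with $(\Lambda+n_0)\cap\Lambda=\emptyset$ modulo $N$. For a real vector $\xi$, put
$$
f=\sum_j\xi_j\big(\chi_j-\chi_j(\cdot-n_0)\big).
$$
This function has mean zero, so $f_n=\mathrm{Re}\sum_ka_kc_k\omega_n^k$, with $c_k$ linear in $\xi$ and $|a_kc_k|\le2|\hat f(k)|/N$.

For an integer $p\ge\alpha/2$, we have $k^\alpha\le(N/s)^\alpha[1+(ks/N)^{2p}]$. Parseval's identity gives
$$
\sum_k|c_k|^2\le\frac{C(N/s)^\alpha}{a^2N}\big(\|f\|^2+s^{2p}\|\nabla^pf\|^2\big)
\le\frac{C\|\xi\|^2}{a^2N^{1-\alpha}s^{1+\alpha}}.
$$
Thus $\xi\mapsto(\tau c_k/\vartheta)_k$ is a contraction for any positive $\tau$ up to
$$
\tau=c\,\vartheta\,aN^{(1-\alpha)/2}s^{(1+\alpha)/2}.\tag{8}
$$

A standard Gaussian vector can be written as the image of a standard Gaussian under any given contraction, plus an independent Gaussian. On $\Lambda$, the Gaussian term in Lemma 1 is therefore $\tau\sum_j\xi_j\chi_j$ plus an independent field, with independent standard Gaussian $\xi_j$. This gives block noise of strength (8). For $s=1$ it gives site noise, with $\tau\ge N^{-1-\alpha/2}$.

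*The case $\alpha\le1$.* If $w=0$ and $s=1$, then (8) is at least $(\log N)^{-C}$, and case (III) applies.

Let $w>0$, so that $\ell^{1+\alpha}\asymp W^{-2}$. Bound the geometric sums in (5) and rearrange them in decreasing order. The squared bounds on the independent terms have sum at most
$$
Ca^2\sum_kk^{-\alpha}\min(|J|,N/k)^2\le C(|J|/\ell)^{1+\alpha}\log N.
$$
This proves (5). With $s=\lfloor\ell N^{-\varepsilon}\rfloor$, (8) gives $\tau^2=N^{-(1+\alpha)\varepsilon+o(1)}$ and $\tau^2/s=N^{-\alpha\varepsilon+o(1)}/\ell$. Case (I) applies.

*The case $\alpha>1$.* For $v_{n+r}-v_n$ with $r\le\ell$, the corresponding sum is at most
$$
Ca^2\sum_kk^{-\alpha}\min(1,k\ell/N)^2\le CW^2(\ell/N)^{\min(\alpha,3)-1}\log N\asymp\ell^{-2}\log N.
$$
This proves (6). With $s=\lfloor N^{D_++\varepsilon}\rfloor$, (8) gives $\tau/s=N^{\varepsilon(\alpha-1)/2+o(1)}/\ell$.

If $\alpha>3$, then $\ell^{-2}\asymp W/N$. For $\nabla v_{n+r}-\nabla v_n$, the sum is at most
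$$
C\ell^{-4}\sum_kk^{2-\alpha}\min(1,kr/N)^2\le C\ell^{-4}(r/N)^c.
$$
The $k=1$ term of $\nabla v_n$ is an independent sinusoid with uniform phase and amplitude of order $\ell^{-2}$. The probability in (7) is therefore $O(N^{-\varepsilon/2})$. Both parts of (7) follow, and case (II) applies. ∎

## 4. Conclusion

We have obtained the exponent of the participation number for both correlated models of gain and loss. At weak disorder, localization is strongest at $\zeta=1/\sigma$ or $\alpha=1$. At fixed disorder, long-range correlations produce a transition at $\alpha=1$ to states whose width is a fractional power of $N$.

These statements concern exponents. They do not determine the finite-size thresholds $\sigma_c\simeq0.45$ and $W_c\simeq2$, or the band-center anomaly, reported in [6]. We do not claim that $D_+$ is optimal when it exceeds $D$.

## Appendix A. Proof of the Proposition

### A.1. Flux and short blocks

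Put $u_n=v_n-\mathrm{Im}\,E$ and $\Psi_n=(\psi_{n+1},\psi_n)^T$. Then
$$
\Psi_n=T_n\Psi_{n-1},\qquad T_n=\begin{pmatrix}iv_n-E&-1\\1&0\end{pmatrix}.
$$
Write $T_J$ for the ordered product over an interval $J$. The flux $F_n=\mathrm{Im}(\bar\psi_n\psi_{n+1})$ obeys
$$
F_n-F_{n-1}=u_n|\psi_n|^2,\qquad |F_n|\le\tfrac12\|\Psi_n\|^2.\tag{9}
$$

In this subsection $|\mathrm{Re}\,E|\le2-\delta/2$. Write $\mathrm{Re}\,E=-2\cos q$ and $T_n=T_*+iu_ne_1e_1^T$. All powers of the real matrix $T_*$ are uniformly bounded and preserve the flux.

Fix $0<\varepsilon<D$ and put $m=\lfloor\ell N^{-\varepsilon}\rfloor$.

**Lemma 2.** *Suppose that, for some real $\bar v$, all real $\lambda$, and all subintervals $J$ of $I$ with $|J|\le m$,*
$$
\Big|\sum_J(v_n-\bar v)e^{i\lambda n}\Big|\le N^{-\varepsilon/4}(|J|/m)^{1/2}.\tag{10}
$$
*Put $y=\bar v-\mathrm{Im}\,E$. For every sufficiently small constant $\theta>0$, the following hold.*

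1. *If $J\subset I$ and $|J|\le\min(m,\theta/|y|)$, then $T_J=T_*^{|J|}+O(\theta)$.*
2. *If $|y|\ge\theta/m$ and $b=\max(2,\lfloor\theta/|y|\rfloor)$, then every solution satisfies, on every block $(n,n+b]\subset I$,*
$$
\operatorname{sgn}(y)(F_{n+b}-F_n)\ge c\big(|F_n|+|F_{n+b}|+|\psi_{n+1}|^2\big),\tag{11}
$$
*where $c$ depends on $\theta$.*

*Proof.* Number the sites of a block $1,\dots,b$, where $b\le m$ and $b|y|\le\theta$. Then
$$
T_{[1,b]}=T_*^b(1+X_b)\cdots(1+X_1),\qquad X_n=iu_nT_*^{-n}e_1e_1^TT_*^{n-1}.
$$
The entries of $X_n$ are $u_n$ times bounded combinations of $1$ and $e^{\pm2iqn}$. With $\beta=1/2+\varepsilon/8$, (10) therefore gives $\|\sum_JX_n\|\le C\theta(|J|/b)^\beta$.

We claim that
$$
R_J:=\prod_J(1+X_n)-1-\sum_JX_n\quad\text{satisfies}\quad\|R_J\|\le C'\theta^2(|J|/b)^{2\beta}.\tag{12}
$$
This is the usual sewing argument of Young integration. The remainder vanishes for one site. Split a longer $J$ into two parts with proportions in $[1/3,2/3]$, and call their products $\Pi_1,\Pi_2$. Then
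$$
R_J=R_{J_1}+R_{J_2}+(\Pi_2-1)(\Pi_1-1).
$$
Since $(1/3)^{2\beta}+(2/3)^{2\beta}<1$, induction proves (12) for large $C'$ and small $\theta$. Part 1 follows.

For part 2, take $y>0$; the other sign is symmetric. If $y\le\theta/2$, then $2\le b\le m$ and $\theta/2\le by\le\theta$. Let $\psi^0$ be the solution generated by $T_*$ from $\Psi_0$. By (9) and (12),
$$
F_b-F_0=\sum_{n=1}^bu_n|\psi_n^0|^2+O(\theta^2)\|\Psi_0\|^2
\ge\big(c\theta-CN^{-\varepsilon/4}-C\theta^2\big)\|\Psi_0\|^2.
$$
Here we used (10) and $|\psi_n^0|^2+|\psi_{n+1}^0|^2\ge c\|\Psi_0\|^2$. Each term on the right of (11) is $O(\|\Psi_0\|^2)$, so (11) follows.

If $y>\theta/2$, then $b=2$ and $u_n\ge\theta/4$. Hence
$$
F_2-F_0\ge\tfrac\theta4(|\psi_1|^2+|\psi_2|^2)\ge\tfrac\theta2|F_1|.
$$
Both $|F_0|$ and $|F_2|$ are at most $|F_1|+F_2-F_0$, which again gives (11). ∎

### A.2. The lower bound

Statement (a) is trivial when $D=0$. Otherwise, normalize a bulk eigenvector by $\|\psi\|_\infty=|\psi_x|=1$. Extend $\psi$ by odd reflection, and $v$ by even reflection, about $0$ and $N+1$. Set $v_0=v_1$ and $v_{N+1}=v_N$. Equation (1) then holds across the boundaries.

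W.o.p., (10) holds for every $x$ on the interval of $m$ sites centered at $x$. In case (I) take $\bar v=0$, and in case (II) take $\bar v=v_x$. Reflection costs only a constant factor.

Suppose that $|y|\ge M/m$ for a large constant $M$. Tile the interval by the blocks in (11), with one block starting at $x$. At one end of that block the flux has modulus at least $c/2$. Its sign is such that (11) multiplies its modulus by at least $1+c$ on each successive block outward. At least $\min(m/4,M/(2\theta))-2$ blocks fit on that side. For large $M$, this contradicts $|F_n|\le1$.

Thus $|y|<M/m$. Part 1 of Lemma 2 gives $\|\Psi_n\|\ge c$ on $\lfloor\theta m/M\rfloor$ consecutive sites. Therefore
$$
P\ge\|\psi\|_2^2/\|\psi\|_\infty^2\ge cm,
$$
which proves (a).

### A.3. Growth of transfer matrices

**Lemma 3.** *Let $g_1,\dots,g_K\in SL_2(\mathbb C)$ be independent, with independent copies $g_j'$. Let $M\ge e$ and $0<\tau\le1$. Suppose that for each $j$, with probability at least $p$,*
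$$
\|g_j\|,\|g_j'\|\le M,\qquad |\operatorname{tr}(g_j^{-1}g_j')|\ge2+\tau^2.
$$
*Then*
$$
\mathbb P\big(\|g_j\cdots g_i\|\le M\text{ for all }i\le j\big)\le2\exp\big(-cp\tau^2K/\log^2M\big).
$$

*Proof.* Replace $g_j$ by the identity whenever $\|g_j\|>M$. This preserves the hypothesis and can only enlarge the event.

On hyperbolic space $SL_2(\mathbb C)/SU(2)$, with origin $o$, we have
$$
d(go,o)=2\log\|g\|,\qquad |\operatorname{tr}h|\le2\cosh\big(d(hx,x)/2\big)\quad\text{for every }x.
$$
The hypothesis therefore gives $\mathbb E\,d(g_jx,g_j'x)^2\ge p\tau^2$ for every $x$.

For a bounded random point $Z$, let $\operatorname{Var}Z=\min_x\mathbb E\,d(Z,x)^2$, attained at the barycenter $\bar z$. The variance inequality [15, Proposition 4.4] states that
$$
\mathbb E\,d(Z,x)^2\ge\operatorname{Var}Z+d(\bar z,x)^2.
$$
If $g_j$ is independent of $Z$, apply this at $g_j^{-1}x$ to obtain
$$
\mathbb E\,d(g_jZ,x)^2\ge\operatorname{Var}Z+\mathbb E\,d(g_j\bar z,x)^2\ge\operatorname{Var}Z+p\tau^2/4.
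$$
A product $g$ of $K_0$ consecutive factors thus satisfies $\mathbb E\,d(go,o)^2\ge K_0p\tau^2/4$.

Suppose that, with probability greater than $1/2$, all consecutive subproducts of these factors have norm at most $M$. Cut and restart the product whenever its running norm exceeds $M$. By independence, at least $r$ cuts occur with probability at most $2^{-r}$. Each piece has norm at most $M^2$, so $\mathbb E\,d(go,o)^2\le C\log^2M$.

This is impossible for $K_0=\lceil C'\log^2M/(p\tau^2)\rceil$ with large $C'$. Apply the resulting bound $1/2$ to $\lfloor K/K_0\rfloor$ disjoint groups of factors. ∎

Let $\Omega=\{|\mathrm{Re}\,E|\le2-\delta/2\}$ in case (I), and $\Omega=\mathbb C$ otherwise.

**Lemma 4.** *Fix $B\ge3$ and a small $\varepsilon>0$. There is $L\le N^{D_++6\varepsilon}$ such that the following holds w.o.p. For every $E\in\Omega$ with $|E|\le N$, every interval of $L$ sites contains a subinterval $J$ with $\|T_J\|>N^B$. In case (III) one can take $L\le(\log N)^C$.*

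*Proof.* Suppose that all $\|T_J\|\le M$ in a window. The telescoping identity for products shows that changing $v$ and $E$ by at most $1/(4NM)$ leaves all these norms at most $2M$. By a net in $E$ and a union bound, it suffices to treat one energy and one interval, with threshold $M=2N^B$. We may use either $v$ or a sufficiently accurate $\tilde v$.

We need a trace formula. Let $g$ and $g'$ be transfer matrices of a block $[1,s]$ whose potentials differ by $\Delta$. Since $T_n^{-1}e_1=-e_2$,
$$
g^{-1}g'=(1+Y_s)\cdots(1+Y_1),\qquad Y_n=-i\Delta_nT_{[1,n-1]}^{-1}e_2e_1^TT_{[1,n-1]}.
$$
Each $Y_n$ is traceless, and $(T^{-1})_{12}=-T_{12}$ in $SL_2$. Hence
$$
\operatorname{tr}(g^{-1}g')=2+\sum_{n<n'}\Delta_n\Delta_{n'}\big((T_{[n,n'-1]})_{12}\big)^2+\text{terms of degree at least 3 in }\Delta.\tag{13}
$$

*Case (I).* Take $L=\lfloor\ell N^{6\varepsilon}\rfloor$. W.o.p., (10) holds with $\bar v=0$.

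If $|\mathrm{Im}\,E|\ge\theta/m$, start a solution with flux of sign $\operatorname{sgn}(y)$ and modulus $\|\Psi\|^2/2$. By (11), the flux grows by at least $(1+c)^{\lfloor L/m\rfloor}$, which exceeds every power of $N$.

Otherwise, part 1 of Lemma 2 applies inside each noise block, and it remains valid for $\tilde v$. By Markov's inequality, w.o.p. over $\mathcal F$ it holds with conditional probability $1-o(1)$. We have $(T_*^r)_{12}=-\sin(qr)/\sin q$. On the event (4), formula (13) therefore becomes
$$
\operatorname{tr}(g^{-1}g')=2+\frac{(\sum\Delta_n)^2-|\sum\Delta_ne^{2iqn}|^2}{4\sin^2q}+O(\theta\tau^2+\tau^3).
$$
Summation by parts bounds the oscillating sum by $C\tau/s=o(\tau)$. For small $\theta$, the trace has modulus at least $2+c\tau^2$, and both matrices are bounded. Since $\tau^2L/s\ge cN^\varepsilon$, Lemma 3 applied conditionally on $\mathcal F$ finishes this case.

*Case (II).* Take $L=\lfloor N^{D_++2\varepsilon}\rfloor$. The inequality $|\sum_{\rm block}(\tilde v_n-\mathrm{Im}\,E)|<c\tau/2$ cannot hold for both copies in (4). Its conditional probability is therefore at most $\sqrt{1-c}$.

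There are about $N^\varepsilon$ conditionally independent blocks, so w.o.p. some site has $|u_n|\ge cN^c/\ell$. By (6), there is then a run of $\lfloor\ell\rfloor$ sites on which $u_n$ has one sign and $|u_n|\ge y_0=N^{c'}/\ell$. By (9), a flux of that sign grows by a factor at least $1+2y_0$ every two sites. The total growth exceeds every power of $N$.

*Case (III).* Use blocks of two sites. Formula (13) is exactly $2+\Delta_1\Delta_2$, whatever the energy and the background $v'$. With probability at least $c$, this is at least $2+\tau^2$ and both matrices have norm $O(N^2)$. Apply Lemma 3 with $L=\lceil\tau^{-2}\log^4N\rceil$. ∎

### A.4. From growth to localization

For an interval $I$, let $G_I(E)=(H_I-E)^{-1}$, with infinite norm on the spectrum. A tilde denotes the potential $\tilde v$ in the site-noise coupling.

**Step 1: separation of local pseudospectra.** The Schur complement formula gives $\tilde G_I(x,x)=1/(i\xi_x+z_x)$, where $z_x$ does not depend on $\xi_x$. Its absolute moment of order $1/2$ is therefore at most $N^C$. Since the matrix is symmetric, for $x\ne x'$ we also have
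$$
\tilde G_I(x,x')^2=\tilde G_I(x,x)\big[\tilde G_I(x',x')-\tilde G_{I\setminus\{x\}}(x',x')\big].
$$
It follows that $\mathbb E\|\tilde G_I(E)\|^{1/2}\le N^C$, uniformly in $E$. The same bound holds conditionally on $\tilde v$ outside $I$.

Fix $A$ and disjoint windows $I,I'$. Apply this bound both after integration over $E$ and at the eigenvalues of $\tilde H_{I'}$. By Markov's inequality there is $C_0$, independent of the accuracy of the coupling, such that
$$
\int_{|E|\le N}\|\tilde G_I(E)\|^{1/2}\,d^2E\le N^{C_0},\qquad
\operatorname{dist}\big(\operatorname{spec}\tilde H_I,\operatorname{spec}\tilde H_{I'}\big)\ge N^{-C_0}
$$
with probability $1-O(N^{-A-5})$. The integral bound holds for $I'$ as well.

Put $\rho=N^{-C_0-4}$ and $C_1=6C_0+16$. The function $\|\tilde G_I\|^{1/2}$ is subharmonic off the spectrum. If $|E|\le N-1$ and $E$ is at distance at least $\rho$ from the spectrum, the sub-mean inequality gives
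$$
\|\tilde G_I(E)\|\le\big(N^{C_0}/\pi\rho^2\big)^2=N^{C_1}/\pi^2.
$$
With coupling accuracy $N^{-C_1-1}$, a Neumann series gives $\|G_I(E)\|<N^{C_1}$ there. For larger $|E|$ this bound is immediate.

Define $\Sigma_I=\{E:\|G_I(E)\|\ge N^{C_1}\}$. A union bound over pairs of windows shows that, with probability $1-O(N^{-A-1})$:

- each $\Sigma_I$ is covered by at most $N$ open discs of radius $\rho$;
- $\operatorname{dist}(\Sigma_I,\Sigma_{I'})\ge N^{-C_0}/2$ whenever $I\cap I'=\emptyset$.

Take the union of these at most $N^3$ discs. Each component $U$ has diameter at most $2N^3\rho<N^{-C_0}/2$. The windows $I$ for which $\Sigma_I$ meets $U$ therefore intersect pairwise, so they have a common site $x_U$. The total boundary length is at most one, and the boundaries avoid $\Sigma=\bigcup_I\Sigma_I$.

**Step 2: decay off $\Sigma$.** Apply Lemma 4 with $B=3C_1+A+1$, and put $I_x=[x-2L,x+2L]\cap[1,N]$. Let $E\in\Omega\setminus\Sigma$ with $|E|\le N$.

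Up to sign, the entries of transfer matrices are determinants of restrictions of $H-E$. If $x'=x+2L\le N$, there is thus an interval $K=[k_1,k_2]\subset[x+1,x+L]$ with
$$
|G_K(k_1,k_2)|=|\det(H_K-E)|^{-1}\le2N^{-B}.
$$
Two applications of the resolvent identity give
$$
|G_{I_x}(x,x')|=\big|G_{I_x}(x,k_1-1)\,G_K(k_1,k_2)\,G_{[k_1,x']}(k_2+1,x')\big|\le2N^{2C_1-B}.
$$
The same bound holds on the left.

If $(H-E)\varphi=f$, then
$$
\varphi_x=(G_{I_x}f|_{I_x})_x+\sum_\pm G_{I_x}(x,x\pm2L)\,\varphi_{x\pm(2L+1)},\tag{14}
$$
where terms outside the chain are omitted. Maximizing over $x$ gives $\|\varphi\|_\infty\le2N^{C_1}\|f\|_2$. In particular, every eigenvalue of $H$ in $\Omega$ lies in $\Sigma$.

**Step 3: spectral subspaces.** Let $\mathcal U$ be a union of components $U$ that contain eigenvalues of $H$. In case (I), take only components that contain a bulk eigenvalue, so that their closures lie in $\Omega$. Any unit vector $\psi$ in the corresponding sum of generalized eigenspaces satisfies
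$$
\psi=-\frac1{2\pi i}\oint_{\partial\mathcal U}(H-E)^{-1}\psi\,dE.
$$

Suppose that $|x-x_U|>2L$ for every $U\subset\mathcal U$. Then $\Sigma_{I_x}$ does not meet $\mathcal U$. Insert (14) with $f=\psi$. Its first term is analytic on $\overline{\mathcal U}$ and integrates to zero. The remaining terms give
$$
|\psi_x|\le8N^{3C_1-B}\le N^{-A}.\tag{15}
$$

Taking a single component shows that each eigenvector is concentrated on at most $4L+1$ sites. We may assume $A\ge3$, and Cauchy–Schwarz then gives $P\le2(4L+1)$. This proves (b) and its two stated strengthenings. It also proves (c) when $D_+=D$.

The argument gives a counting bound as well. Let $S$ be the set of sites within $2L$ of some $x_U$ with $U\subset\mathcal U$. By (15), restriction to $S$ is injective on the spectral subspace. Hence
$$
\#\{\text{eigenvalues in }\mathcal U\}\le|S|.\tag{16}
$$

### A.5. Typical states when $D_+>D$

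Take $\varepsilon$ small compared with $c_0$. Call a component *flat* if $|\nabla v_{x_U}|\le N^{-\varepsilon}\ell^{-2}$. By the first part of (7), all sites within $2L$ of its center have $|\nabla v_n|\le2N^{-\varepsilon}\ell^{-2}$. By the second part, the expected number of such sites is $o(N)$. Inequality (16) shows that the fraction of eigenvalues in flat components tends to zero in probability.

Consider a normalized eigenvector from any other component, and put $\mu=|\nabla v_{x_U}|$. Within distance $2L+1$ of $x_U$, the potential is monotone, with slope of modulus between $\mu/2$ and $2\mu$. Summation by parts in (9), with $F_0=F_N=0$, together with (15), gives
$$
\sum_nu_n^2|\psi_n|^2=-\sum_n(\nabla v_n)F_n\le3\mu.
$$
At least half the mass therefore lies on the sites of this interval where $|u_n|\le3\sqrt\mu$. There are at most $12\mu^{-1/2}+1$ such sites. Cauchy–Schwarz gives
$$
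P\le48\mu^{-1/2}+4\le C\ell N^{\varepsilon/2}.
$$
This proves (c) and completes the proof of the Proposition. ∎

## Appendix B. Proof of Lemma 1

Choose sites $n_1,n_2$ in the two windows and an integer $R$ with $\kappa R>B+2$. Put
$$
Q(t)=(t-\omega_{n_1})^R(t-\omega_{n_2})^R,\qquad d=2R.
$$
Then $|Q(\omega_n)|\le CN^{-\kappa R}$ on $\Lambda$.

We work in $\mathcal A=\mathbb C[t]/(Q)$, identified with $\mathbb C^d$ by the basis $1,\dots,t^{d-1}$. Multiplication by $t$ is bounded and has eigenvalues of modulus one. By Schur triangularization, multiplication by $t^j$ has norm at most $C(1+|j|)^d$ for all $j\in\mathbb Z$.

**A run of $2d$ modes has a uniform component.** Consider
$$
X=\sum_{j=0}^{2d-1}\frac{a_{k+j}}{a_k}e^{i\phi_{k+j}}t^j\in\mathcal A.
$$
Up to a nonzero constant, the real Jacobian of this map is the determinant with columns $(e^{i\phi_{k+j}}t^j,\,-e^{-i\phi_{k+j}}\overline{t^j})$, where the $t^j$ are regarded as coordinate vectors.

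In the Laplace expansion along the first $d$ rows, different choices of columns give different Fourier monomials in the phases. The monomial belonging to the first $d$ columns has nonzero coefficient, because both $\{t^j\}_{0\le j<d}$ and $\{t^j\}_{d\le j<2d}$ are bases of $\mathcal A$. The map therefore has a regular point.

The parameters $\omega_{n_1}$, $\omega_{n_2}$ and $a_{k+j}/a_k\in[(2d)^{-\alpha/2},1]$ range over a compact set. By the inverse function theorem with parameters and a finite cover, the law of $X$ dominates $c$ times Lebesgue measure on some ball of radius $2r$. The constants $c,r>0$ are uniform.

Let $U$ be uniform on the concentric ball of radius $r$. For any independent random vector $Y$ with $|Y|\le r$, we obtain
$$
\operatorname{law}(X)\ge p_0\operatorname{law}(U+Y),\tag{17}
$$
with a uniform constant $p_0>0$.

**Splitting a group of modes.** Divide the modes into consecutive groups of size between $\log^2N$ and $3\log^2N$. For a group starting at $k_0$, define
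$$
p(t)=\sum_ka_ke^{i\phi_k}t^{k-k_0},\qquad g(t)=\vartheta\sum_ka_k\gamma_kt^{k-k_0}.
$$
For now, condition each Gaussian on $|\gamma_k|\le\log N$. The group contributes $\mathrm{Re}[\omega_n^{k_0}p(\omega_n)]$ to $v_n$.

The group contains at least $c\log^2N$ disjoint runs of $2d$ modes. A run starting at $k$ contributes $a_kt^{k-k_0}X$ to $p$ in $\mathcal A$. Amplitude ratios within the group and the norms of the relevant powers of $t$ are polylogarithmic. For large $C_B$, the vector $Y=a_k^{-1}t^{k_0-k}g$ therefore satisfies $|Y|\le r$.

We now use (17) for a Doeblin–Nummelin splitting. Independently for each run, toss a coin with success probability $p_0$. On success, generate $X$ as $U+Y$, using a separate copy of $g$. On failure, use the residual law. Then sample the phases from their conditional law given $X$. This preserves the original distribution of the phases.

W.o.p. every group has a success. Take $g$ from its first successful run. Then
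$$
p=p'+g\quad\text{in }\mathcal A,
$$
where $p'$ is independent of $g$. If there is no success, take $p'=p$ and a fresh $g$, so that independence holds in all cases. Different groups are independent.

**Returning to the lattice.** Represent $p'$ by a polynomial of degree less than $d$, and let $v'_n$ be the sum of $\mathrm{Re}[\omega_n^{k_0}p'(\omega_n)]$ over the groups. The polynomial interpolation remainder formula gives
$$
|(p-g-p')(\omega_n)|\le|Q(\omega_n)|\max_{|t|\le1}|(p-g)^{(d)}(t)|\le N^{-\kappa R}(\log N)^C
$$
on $\Lambda$. The sum of these errors is at most $N^{-B}$.

Finally, couple the truncated Gaussians to untruncated ones, using randomness independent of $v'$. They agree except with probability at most $Ne^{-(\log N)^2/2}$. ∎
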